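\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
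\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Stone--von Neumann theorem for arbitrary deficiency indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Weyl commutation relations, deficiency indices, dissipative operators, time operators, J{\o}rgensen--Muhly problem}

\begin{abstract}
We classify all pairs formed by a closed symmetric operator $\dot A$ and a unitary group $U_t$ with $U_t^*\dot AU_t=\dot A+tI$, with no restriction on deficiency indices or spectral multiplicity. Apart from lines and half-lines, the solutions correspond one-to-one to operator-valued probability measures that satisfy a Poincar\'e type inequality and a closability condition. If one of the indices is finite, we solve the inequality explicitly and also list the solutions of the restricted Weyl relations. If both are infinite, the classification contains that of all bounded operators. This answers the classification questions of Makarov and Tsekanovski\u{\i}, who treated the indices $(1,1)$.
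\end{abstract}

\maketitle

\section{Introduction}

According to the Stone--von Neumann theorem, a self-adjoint operator $A$ and a unitary group $U_t=e^{-itB}$ that obey
\begin{equation}\label{ccr}
U_t^*AU_t=A+tI,\qquad t\in\bbR,
\end{equation}
are generated, up to multiplicity, by $A=i\frac d{dx}$ and $B=x$ in $L^2(\bbR)$. Relation \eqref{ccr} has many other solutions. We call $(A,B)$ a \emph{symmetric solution} if $A$ is closed, densely defined and symmetric. In quantum mechanics such an $A$ is known as a strong time operator of the Hamiltonian $B$ \cite{Ar,Mi}. We call $(A,B)$ a \emph{dissipative solution} if $A$ is maximal dissipative. In that case \eqref{ccr} is equivalent to the restricted Weyl relations
$$
V_sU_t=e^{ist}U_tV_s,\qquad V_s=e^{isA},\quad s\ge0,\ t\in\bbR .
$$

The following problems are formulated by Makarov and Tsekanovski\u{\i} \cite{MT}.

\smallskip
(I) \emph{Classify the symmetric solutions, and recognize intrinsically the symmetric operators that occur in them.} The second half is called the J{\o}rgensen--Muhly problem in \cite{MT}.

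(II) \emph{Classify the dissipative solutions whose generator extends a symmetric operator with arbitrary deficiency indices $(m,n)$.}
\smallskip

In \cite{MT} both are solved for the indices $(1,1)$, where the answer is a short list of differentiation operators on metric graphs.

The general theory goes back to J{\o}rgensen and Muhly \cite{J79,JM}. They showed that a dissipative solution dilates to a Weyl system, and they described its characteristic function. J{\o}rgensen \cite{J81} found all symmetric solutions that are restrictions of the irreducible Schr\"odinger pair. Schm\"udgen \cite{Sch1,Sch2} and Dorfmeister and Dorfmeister \cite{DD} obtained classifications under additional assumptions. In view of their work we claim no novelty when both indices are finite. Semigroups of isometries are treated in \cite{BP,Su}. We know of no earlier classification of all symmetric solutions.

Here we solve Problems (I) and (II) for all $(m,n)$. Let $P$ be the orthogonal projection onto $\cN=\Ker((\dot A)^*+iI)$, and let $E_B$ be the spectral measure of $B$. Our invariant is the distribution of $B$ in the deficiency states,
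$$
\Sigma(\cdot)=PE_B(\cdot)|_{\cN}.
$$
The main result, Theorem \ref{main}, says that $\Sigma$ determines the solution up to a direct integral of lines and half-lines. It also says that a measure $\Sigma$ occurs if and only if differentiation is closable in $L^2(\Sigma)$ and
\begin{equation}\label{poincare}
\operatorname{dist}\,(\psi'-2\psi,\ \text{constants})\le\|\psi'\|\quad\text{in }L^2(\Sigma).
\end{equation}

For $n=1$ this means that $\Sigma(dx)=e^{-2x}G(x)\,dx$, where $G$ vanishes to the left of a point $a$ and is nonincreasing to the right of it. The graphs of \cite{MT} correspond to functions $G$ with at most one downward step. The function $G$ may also be unbounded, and then $\dot A$ is not the symmetric part of any dissipative solution. So the answer to Problem (I) cannot be read off from the dissipative theory.

The paper is organized as follows.

$\bullet$ Section \ref{s:prelim} collects the facts about Cayley transforms that we need. In Section \ref{s:ccr} we derive \eqref{poincare} from the commutation relations.

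$\bullet$ In Section \ref{s:diff} we show that every symmetric solution is a differentiation operator with a Hermitian matrix potential on a union of intervals.

$\bullet$ In Section \ref{s:unique} we prove that $\Sigma$ is a complete invariant, and in Section \ref{s:model} we build a solution from a given $\Sigma$.

$\bullet$ Section \ref{s:diss} puts the dilation theorem of \cite{JM} into a geometric form that classifies all dissipative solutions.

$\bullet$ Section \ref{s:main} contains the classification theorem and the intrinsic characterization.

$\bullet$ In Section \ref{s:finite} we give explicit lists when $\min(m,n)<\infty$. Section \ref{s:wild} shows that this restriction is sharp.

Hilbert spaces are separable, and inner products are linear in the first argument. We write $\bigvee$ for closed linear span and $\cQ$ for multiplication by $x$. The commutant of a pair is the von Neumann algebra spanned by its unitary symmetries.

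\section{Preliminaries and basic definitions}\label{s:prelim}

Let $\dot A$ be a closed densely defined symmetric operator in $\cH$. Put
$$
\cN_z=\Ker((\dot A)^*-zI),\qquad \cN=\cN_{-i},\qquad m=\dim\cN_i,\qquad n=\dim\cN,
$$
and let $P$ be the orthogonal projection onto $\cN$. The Cayley transform $T$ of $\dot A$ equals $(\dot A-iI)(\dot A+iI)^{-1}$ on $\Ran(\dot A+iI)$ and $0$ on $\cN_i$. Thus $TT^*=I-P$ and $\Ker T=\cN_i$. The operators $\dot A$ and $T$ have the same reducing subspaces and the same unitary equivalences \cite{AG}.

The graph of $\dot A$ consists of the pairs $\big(\frac1{2i}(T^*v-v),\frac12(T^*v+v)\big)$ with $v\perp\cN$. Hence
\begin{equation}\label{adjoint}
(\dot A)^*f=h\iff T(h+if)=(I-P)(h-if).
\end{equation}
Conversely, an operator $T$ with $TT^*=I-P$ is the Cayley transform of a closed densely defined symmetric operator as soon as $(T^*-I)\cN^\perp$ is dense, that is, as soon as
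\begin{equation}\label{dense}
Tu=(I-P)u\ \Longrightarrow\ u=0 .
\end{equation}

For $z\in\bbC_-$ set
\begin{equation}\label{gamma}
\gamma(z)=(I-\zeta T)^{-1}|_{\cN},\qquad \zeta=\frac{z+i}{z-i}.
\end{equation}
From \eqref{adjoint} and $PT=0$ we get
\begin{equation}\label{Nz}
\cN_z=\gamma(z)\cN,\qquad P\gamma(z)=I_{\cN}.
\end{equation}
In particular, the projection $P_t$ onto $\cN_{t-i}$ is norm continuous in $t\in\bbR$. So is the Cayley transform $T_t$ of $\dot A-tI$, because
$$
T_t^*=\big(I+2i(A_0-(t+i)I)^{-1}\big)(I-P_t)
$$
for any extension $A_0$ of $\dot A$ whose resolvent set contains $\bbC_+$.

By analyticity,
$$
\cH_1:=\bigvee_{z\in\bbC_-}\cN_z=\bigvee_{t\in\bbR}\cN_{t-i}=\bigvee_{k\ge0}T^k\cN .
$$
Since $TT^*=I-P$, the space $\cH_{\min}=\bigvee_{j\ge0}T^{*j}\cH_1$ reduces $T$. It is the smallest reducing subspace containing $\cH_1$, and it does not change when $\dot A$ is replaced by $\dot A-tI$. We call $\dot A$ \emph{minimal} if $\cH_{\min}=\cH$. On $\cH\ominus\cH_{\min}$ the second deficiency index is zero. As usual, $\dot A$ is \emph{prime} if it has no self-adjoint summand.

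A \emph{distribution} in a Hilbert space $\cN$ is a positive operator-valued Borel measure $\Sigma$ on $\bbR$ with $\Sigma(\bbR)=I$. Let $L^2(\Sigma)$ be the Hausdorff completion of the trigonometric polynomials $\psi(x)=\sum_je^{-it_jx}\xi_j$, $\xi_j\in\cN$, in the inner product $\int(\Sigma(dx)\psi(x),\phi(x))$. The constants form a copy of $\cN$, and we again denote the projection onto it by $P$. Multiplication by $e^{-itx}$ is a strongly continuous unitary group $u_t$ in $L^2(\Sigma)$.

\begin{definition}\label{adm}
A distribution $\Sigma$ is \emph{admissible} if the following conditions hold for trigonometric polynomials, with norms and limits taken in $L^2(\Sigma)$:
\begin{itemize}
\item[(A1)] $\|(I-P)(\psi'-2\psi)\|\le\|\psi'\|$;
\item[(A2)] if $\psi_k\to0$ and $\psi_k'\to u$, then $u=0$.
\end{itemize}
The rank of the nonnegative form $\|\psi'\|^2-\|(I-P)(\psi'-2\psi)\|^2$ is denoted by $m(\Sigma)$.
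\end{definition}

It is useful to restate (A1) in terms of the form $\fq(\psi)=\Re(\psi'-\psi,\psi)$. For $\xi\in\cN$ we have $\fq(\psi+\xi)=\fq(\psi)+\Re(\psi'-2\psi,\xi)-\|\xi\|^2$, and so
\begin{equation}\label{maxq}
4\max_{\xi\in\cN}\fq(\psi+\xi)=\|\psi'\|^2-\|(I-P)(\psi'-2\psi)\|^2 .
\end{equation}
The form $\fq$ is negative definite on $\cN$, and (A1) says that it is nonnegative on the $\fq$-orthogonal complement of $\cN$. In that case $m(\Sigma)$ is the number of positive squares of $\fq$. If $n=\dim\cN<\infty$, then (A1) holds if and only if $\fq$ has at most $n$ negative squares.

\section{The commutation relations and the distribution $\Sigma$}\label{s:ccr}

\begin{hypothesis}\label{hyp}
The operator $\dot A$ is closed, densely defined and symmetric, $B$ is self-adjoint, $U_t=e^{-itB}$, and $U_t^*\dot AU_t=\dot A+tI$ for all $t\in\bbR$, with equality of domains.
\end{hypothesis}

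Under this hypothesis $U_t\cN_z=\cN_{z+t}$, so $\cH_1$ and $\cH_{\min}$ reduce $B$. We call $\Sigma=PE_B(\cdot)|_\cN$ the \emph{distribution of the solution}. The map $\sum e^{-it_jx}\xi_j\mapsto\sum U_{t_j}\xi_j$ identifies $L^2(\Sigma)$ with $\cH_1$, and $u_t$ with $U_t|_{\cH_1}$.

\begin{theorem}\label{nec}
Assume Hypothesis \ref{hyp}. Then $\Sigma$ is admissible. If $\dot A$ is minimal, then $m=m(\Sigma)$.
\end{theorem}

\begin{proof}
Since $(\dot A)^*U_t\xi=(t-i)U_t\xi$ for $\xi\in\cN$, we have $(\dot A)^*\psi=i(\psi'-\psi)$ for every trigonometric polynomial. The operator $(\dot A)^*$ is closed, which gives (A2). By \eqref{adjoint},
\begin{equation}\label{Tpsi}
T\psi'=(I-P)(\psi'-2\psi),
\end{equation}
which gives (A1).

The derivatives $\psi'$ are dense in $\cH_1$, and $I-T^*T$ is the projection onto $\cN_i$. So $m(\Sigma)$ is the rank of the restriction of this projection to $\cH_1$. A vector of $\cN_i=\Ker T$ that is orthogonal to $\cH_1$ is orthogonal to every $T^{*j}\cH_1$. If $\dot A$ is minimal, such a vector is zero, and the rank equals $m$.
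\end{proof}

We write $\varphi f$ for $\varphi(B)f$, and $D=-i\dot A$.

\begin{lemma}\label{fibres}
Assume Hypothesis \ref{hyp}. Then $B$ is absolutely continuous, so that $\cH=\int^\oplus_\bbR\cH_x\,dx$ and $B=\cQ$. Let $f,g\in\Dom(\dot A)$.
\begin{itemize}
\item[(i)] The function $(f(x),g(x))$ has an absolutely continuous representative $\langle f,g\rangle_x$. It vanishes at infinity, and its derivative is $(Df(x),g(x))+(f(x),Dg(x))$.
\item[(ii)] If $\varphi\in W_2^1(\bbR)$, then $\varphi f\in\Dom(\dot A)$ and $D(\varphi f)=\varphi Df+\varphi'f$.
\item[(iii)] The vector $f$ is a graph norm limit of vectors $\varphi f$, where $\varphi\in W_2^1(\bbR)$ has compact support in $\{x:\langle f,f\rangle_x>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi=e^{-itx}$ the formula in (ii) is the commutation relation. Fourier integration extends it to Schwartz functions. Put $\mu_{f,g}=(E_B(\cdot)f,g)$. The identity $(D(\varphi f),g)+(\varphi f,Dg)=0$ shows that $\mu_{f,g}'=\mu_{Df,g}+\mu_{f,Dg}$ in the sense of distributions. Hence $\mu_{f,g}$ is absolutely continuous. Since $\Dom(\dot A)$ is dense, $B$ is absolutely continuous, and (i) follows. In particular $\|f(x)\|$ is bounded, and (ii) follows by approximation.

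For (iii) take a smooth $\theta:\bbR\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\varphi_\varepsilon(x)=\theta(\varepsilon^{-2}\langle f,f\rangle_x)$. By (i), $\|\varphi_\varepsilon'(x)f(x)\|\le C\|Df(x)\|$, and the left side vanishes unless $\varepsilon^2\le\langle f,f\rangle_x\le2\varepsilon^2$. So $\varphi_\varepsilon f\to f$ and $D(\varphi_\varepsilon f)\to\chi_{\{f\ne0\}}Df$. As $D$ is closed, the last vector equals $Df$.
\end{proof}

\section{The differentiation operator with a matrix potential}\label{s:diff}

Let $\Omega_1\supset\Omega_2\supset\cdots$ be open subsets of $\bbR$, possibly empty. A \emph{potential} is a Hermitian matrix $W=(W_{jk})$ of measurable functions such that $W_{jk}=0$ outside $\Omega_j\cap\Omega_k$ and $\sum_j|W_{jk}|^2\in L^1_{\rm loc}(\Omega_k)$ for each $k$. In $\bigoplus_jL^2(\Omega_j)$ consider $i\frac d{dx}+W(x)$ on finite sequences with entries $f_j\in C_0^\infty(\Omega_j)$. Its closure $\dot D_W$ and the operator $\cQ$ clearly form a symmetric solution.

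Operators of this kind appear in Howland's treatment of time-dependent Hamiltonians \cite{Ho}. The next theorem shows that there are no other solutions. Its proof is a differentiable version of the construction of frames in continuous fields of Hilbert spaces \cite{DiDo}.

\begin{theorem}\label{normal}
Every symmetric solution is unitarily equivalent to $(\dot D_W,\cQ)$ for some potential $W$. The sets $\Omega_j$ are determined by the solution.
\end{theorem}

\begin{proof}
Let $d(x)$ be the rank of the form $\langle\cdot,\cdot\rangle_x$ on $\Dom(\dot A)$. The sets $\Omega_j=\{d\ge j\}$ are open, because Gram determinants are continuous. For $\dot D_W$ this recipe returns the given sets, since $\langle\cdot,\cdot\rangle_x$ is continuous in the graph norm. This proves uniqueness.

Call a measurable field $e$ on an open set $\Omega$ a \emph{section} if $\varphi e\in\Dom(\dot A)$ for all $\varphi\in C_0^\infty(\Omega)$. By Lemma \ref{fibres}, the sections form a module over $W^1_{2,\rm loc}(\Omega)$, and their inner products lie in this algebra. Also, $\dot Ae$ is well defined locally.

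Let $(f_k)$ list a countable core of $\dot A$, each element infinitely often. We shall construct sections $e_k$ on $\Omega_k$ that are orthonormal at every point and such that $f_k$ is within graph distance $1/k$ of
$$
\cD_k=\Big\{\sum_{j\le k}\varphi_je_j:\ \varphi_j\in W_2^1(\bbR)\text{ has compact support in }\Omega_j\Big\}.
$$

Suppose that $e_1,\dots,e_{k-1}$ are given. We claim that the sums $f_0+g$ are graph dense, where $f_0\in\cD_{k-1}$, and where $g\in\Dom(\dot A)$ has compact support in $\Omega_k$ and is pointwise orthogonal to $e_1,\dots,e_{k-1}$. For $k=1$ this is Lemma \ref{fibres}(iii). To pass from $k$ to $k+1$, write $g=\langle g,e_k\rangle e_k+r$. The vector $r$ vanishes outside $\Omega_{k+1}$, so Lemma \ref{fibres}(iii) applied to $r$ proves the claim.

Choose such a sum $f_0+g$ within $1/(2k)$ of $f_k$. If $\Omega_k$ is empty, there is nothing more to do. Otherwise use $d\ge k$ on $\Omega_k$ to find compact intervals $I_l$ covering $\Omega_k$ and sections $s_l$ orthogonal to $e_1,\dots,e_{k-1}$, such that $s_l$ has no zeros on $I_l$. We may assume that the supports of the $s_l$ are compact and form a locally finite family in $\Omega_k$.

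Put $h_0=g$ and $h_l=h_{l-1}+c_ls_l$. If $h_l$ has a zero on $I_l$, then $c_l$ lies on the absolutely continuous curve
$$
I_l\ni x\mapsto-\langle h_{l-1},s_l\rangle_x/\langle s_l,s_l\rangle_x ,
$$
which has planar measure zero. So we can successively choose arbitrarily small $c_l\in\bbC$ for which $h_l$ has no zeros on $I_1\cup\dots\cup I_l$. Then $h=g+\sum c_ls_l$ is a section without zeros on $\Omega_k$. Set $e_k=h/\langle h,h\rangle^{1/2}$. Fix $\chi\in C_0^\infty(\Omega_k)$ with $\chi g=g$. Then $\chi h\in\cD_k$, and $\chi h$ is within $1/(2k)$ of $g$ if the $c_l$ are small enough.

Thus $\bigcup\cD_k$ is a core, and it remains one if we keep only smooth coefficients. The map $(\varphi_j)\mapsto\sum\varphi_je_j$ is therefore unitary from $\bigoplus L^2(\Omega_j)$ onto $\cH$. We have $\dot A(\varphi e_k)=i\varphi'e_k+\varphi\dot Ae_k$. Put $W_{jk}(x)=(\dot Ae_k(x),e_j(x))$ on $\Omega_j\cap\Omega_k$. Then $\sum_j|W_{jk}|^2=\|\dot Ae_k(x)\|^2$ is locally integrable on $\Omega_k$. The matrix $W$ is Hermitian by Lemma \ref{fibres}(i), since $\langle e_k,e_j\rangle$ is constant.
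\end{proof}

\begin{corollary}
Assume Hypothesis \ref{hyp}, and let $B$ have homogeneous Lebesgue spectrum of finite multiplicity $N$. Then $\dot A$ has a self-adjoint extension satisfying \eqref{ccr}.
\end{corollary}

\begin{proof}
Here $\Omega_{N+1}$ is empty and $\Omega_N$ has full measure. We argue by downward induction on $k$. The claim is that some measurable unitary matrix function $w_k$ turns the block $j\ge k$ of $i\frac d{dx}+W$, taken on smooth test functions, into a restriction of $i\frac d{dx}$ on compactly supported $W_2^1(\Omega_k)$ functions.

Given $w_{k+1}$, conjugation by $1\oplus w_{k+1}$ leaves a potential $W^0$ that comes only from the $k$th row and column. Thus $W^0$ is Hermitian and belongs to $L^2_{\rm loc}(\Omega_k)$. Take a unitary solution of $w'=-iwW^0$ on each component of $\Omega_k$, and put $w_k=w(1\oplus w_{k+1})$. Finally, $w_1\dot Aw_1^*$ is a restriction of the self-adjoint operator $i\frac d{dx}$ in $L^2(\bbR,\bbC^N)$.
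\end{proof}

\section{Uniqueness results}\label{s:unique}

The first lemma is a form of Liv\v{s}ic's uniqueness theorem \cite{L}.

\begin{lemma}\label{extend}
Let $\dot A$ and $\dot A'$ be minimal. Let $w:\cH_1\to\cH_1'$ be a unitary operator with $w\cN_{t-i}=\cN'_{t-i}$ for all $t\in\bbR$. Then $w$ has a unique extension to a unitary operator $\widetilde w$ with $\widetilde w\dot A=\dot A'\widetilde w$.
\end{lemma}

\begin{proof}
We have $wP=P'w$ on $\cH_1$. By \eqref{Nz}, $w\gamma(z)=\gamma'(z)w$ on $\cN$ for $z\in\bbR-i$, and hence for all $z\in\bbC_-$. Therefore $w$ intertwines $T_1=T|_{\cH_1}$ and $T_1'=T'|_{\cH_1'}$.

Iterating $TT^*=I-P$ gives $T^kT^{*k}=I-\sum_{l<k}T^lPT^{*l}$. So for $u,v\in\cH_1$ and $j\ge k$,
$$
(T^{*j}u,T^{*k}v)=\Big(u,\ T_1^{j-k}\Big(v-\sum_{l<k}T_1^lPT_1^{*l}v\Big)\Big).
$$
The right side involves only $T_1$ and $P$. Hence the rule $\widetilde wT^{*j}u=T'^{*j}wu$ defines a unitary operator with $\widetilde wT^*=T'^*\widetilde w$. Any extension of the required kind obeys this rule.
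\end{proof}

\begin{lemma}\label{group}
Let $\dot A$ be minimal. Let $u_t$ be a strongly continuous unitary group in $\cH_1$ with $u_t\cN=\cN_{t-i}$. Then $u_t$ has a unique extension to a group $U_t$ satisfying Hypothesis \ref{hyp}.
\end{lemma}

\begin{proof}
The operator $u_t$ maps $\cN_{s-i}$ onto $\cN_{s+t-i}$, which is the deficiency space of $\dot A-tI$ at $s-i$. By Lemma \ref{extend} it has a unique unitary extension $U_t$ with $U_t\dot A=(\dot A-tI)U_t$. Uniqueness yields the group law. Strong continuity follows from $U_tT^{*j}u=T_t^{*j}u_tu$ for $u\in\cH_1$.
\end{proof}

\begin{theorem}\label{unique}
For two minimal symmetric solutions, restriction to $\cN$ is a bijection from the unitary equivalences between the solutions onto the unitary equivalences between their distributions.
\end{theorem}

\begin{proof}
An equivalence of solutions maps $\cN$ onto $\cN'$ and intertwines the distributions. It is determined by its restriction to $\cN$, because the vectors $T^{*j}T^k\xi$, $\xi\in\cN$, are total.

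Conversely, an equivalence of distributions induces a unitary $w:L^2(\Sigma)\to L^2(\Sigma')$ that intertwines $u_t$ and $u_t'$. Lemma \ref{extend} applies to $w$. The uniqueness in Lemma \ref{group} then gives $\widetilde wU_t\widetilde w^*=U_t'$.
\end{proof}

\section{The model symmetric operator}\label{s:model}

\begin{theorem}\label{exist}
Every admissible distribution $\Sigma$ is the distribution of a minimal symmetric solution $(\dot A_\Sigma,B_\Sigma)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the Cayley transform.} Put $\cH_1=L^2(\Sigma)$. The derivatives $\psi'$ include $u_t\xi$ for $t\neq0$, so they are dense. Guided by \eqref{Tpsi}, define
$$
T_1\psi'=(I-P)(\psi'-2\psi).
$$
By (A1) this is a well defined contraction. Since $PT_1=0$, we have $T_1T_1^*\le I-P$. Let $\Delta=(I-P-T_1T_1^*)^{1/2}$ and $\cD=\overline{\Ran\Delta}$. As in Sch\"affer's construction of a dilation \cite{SNF}, set $\cH=\cH_1\oplus\cD\oplus\cD\oplus\cdots$ and
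$$
T(u,d_1,d_2,\dots)=(T_1u+\Delta d_1,\ d_2,\ d_3,\dots).
$$
Then $T^*(u,d_1,\dots)=(T_1^*u,\Delta u,d_1,\dots)$. Hence $TT^*=I-P$ and $\bigvee_jT^{*j}\cH_1=\cH$. Define $\gamma(z)$ by \eqref{gamma}.

\emph{Step 2: the deficiency spaces.} Let $\Phi(t)=Pu_t|_\cN$. For $\psi=u_t\xi$ the definition of $T_1$ reads $(I-P)\psi=\frac t{t-2i}T\psi$, that is,
\begin{equation}\label{ugamma}
u_t\xi=\gamma(t-i)\Phi(t)\xi .
\end{equation}
As $u_t$ is isometric, $\Phi(t)$ is bounded below. So is $\Phi(t)^*=\Phi(-t)$, and hence $\Phi(t)$ is invertible. It follows that
\begin{equation}\label{uN}
u_t\cN=\gamma(t-i)\cN,\qquad \bigvee_{k\ge0}T^k\cN=\cH_1 .
\end{equation}

\emph{Step 3: density of the domain.} The operator $T$ has no nonzero fixed vector. Indeed, such a vector is also fixed by $T^*$ and lies in $\Ran T=\cN^\perp$, so it is orthogonal to all $T^{*j}T^k\cN$.

Suppose that $Tu=(I-P)u$, and put $\xi=Pu=(I-T)u$. By the mean ergodic theorem,
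$$
g_r:=(I-rT)^{-1}\xi=u-(1-r)T(I-rT)^{-1}u\longrightarrow u\qquad(r\uparrow1).
$$
By (A2) the map $\psi\mapsto i(\psi'-\psi)$ has a closure $S$ in $\cH_1$. By \eqref{uN}, the pair $(\gamma(z)\xi,z\gamma(z)\xi)$ belongs to the graph of $S$ for $z\in\bbR-i$. By analyticity the same is true for all $z\in\bbC_-$. Take $z_r=-i\frac{1+r}{1-r}$, so that $\gamma(z_r)\xi=g_r$. Then $g_r/z_r\to0$ and $S(g_r/z_r)=g_r\to u$. Thus $u=0$, which is \eqref{dense}.

\emph{Step 4: the group.} We have shown that $T$ is the Cayley transform of a minimal symmetric operator $\dot A_\Sigma$ with $\cN_{t-i}=u_t\cN$. Lemma \ref{group} extends $u_t$ to a group $U_t=e^{-itB_\Sigma}$ satisfying Hypothesis \ref{hyp}. Since $PU_t|_\cN=\int e^{-itx}\Sigma(dx)$, the distribution of this solution is $\Sigma$.
\end{proof}

\section{Dissipative solutions to the CCR}\label{s:diss}

\begin{definition}
An \emph{operator interval} in a Hilbert space $\cK$ is a pair $(X,Y)$ of spectral measures, on $[-\infty,\infty)$ and on $(-\infty,\infty]$ respectively, with the following properties. Their distribution functions $X(x)=X([-\infty,x])$ and $Y(x)=Y((-\infty,x])$ satisfy $Y(x)\le X(x)$, and the ranges of the projections $\Pi(x)=X(x)-Y(x)$, $x\in\bbR$, span $\cK$.
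\end{definition}

The inequality says that $X$ precedes $Y$ in Olson's spectral order \cite{Ol}. Put
$$
\cH_{X,Y}=\{f\in L^2(\bbR,\cK): f(x)\in\Pi(x)\cK\text{ a.e.}\},\qquad (V_sf)(x)=\Pi(x)f(x-s).
$$
This space is the difference of two nested subspaces that are invariant under the right shifts. So $V_s=e^{is\widehat A_{X,Y}}$ is a contraction semigroup, and $(\widehat A_{X,Y},\cQ)$ is a dissipative solution. If $X$ and $Y$ commute, it is a direct integral of differentiation operators on ordinary intervals.

The dilation step in the next proof is due to J{\o}rgensen and Muhly \cite[Theorem 15]{JM}. The result is a geometric counterpart of \cite[Theorem 20]{JM}.

\begin{theorem}\label{diss}
Every dissipative solution is unitarily equivalent to $(\widehat A_{X,Y},\cQ)$ for some operator interval. The unitary equivalences between two such solutions correspond bijectively to the unitary equivalences between the intervals.
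\end{theorem}

\begin{proof}
Let $R_s$ be the minimal unitary dilation of $V_s$, acting in $\cL=\bigvee_{s\in\bbR} R_s\cH$. By the restricted Weyl relations, the rule $R_sf\mapsto e^{-ist}R_sU_tf$ preserves inner products. It extends $U_t$ to a group in $\cL$ that satisfies the Weyl relations with $R_s$. By the Stone--von Neumann theorem we may assume that $\cL=L^2(\bbR,\cK)$, that $R_s$ is the right shift, and that $B\subset\cQ$.

The subspaces $\cL_+=\bigvee_{s\ge0}R_s\cH$ and $\cD_+=\cL_+\ominus\cH$ reduce $\cQ$ and are invariant under $R_s$ for $s\ge0$. The first property shows that they are given by measurable families of projections $X(x)\ge Y(x)$. By the second, these families agree a.e.\ with nondecreasing right continuous ones. Minimality of the dilation means that the ranges of $\Pi(x)$ span $\cK$. This also forces $X(x)\to I$ as $x\to\infty$ and $Y(x)\to0$ as $x\to-\infty$.

Conversely, start from an operator interval. The space $\bigvee_{s\in\bbR}R_s\cH_{X,Y}$ reduces both groups, so it has the form $L^2(\bbR,\cK_0)$, and the spanning condition gives $\cK_0=\cK$. Thus the shift is the minimal dilation. Let $f$ satisfy $f(x)\in X(x)\cK$ and $f\perp\cL_+$. Then $f(x)\in Y(x)\cK$, so $f$ is also orthogonal to $R_{-s}\cH_{X,Y}$ for $s\ge0$. Hence $f=0$. Therefore the construction above returns the given $X$ and $Y$.

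Finally, an equivalence of solutions extends uniquely to the dilations. The extension intertwines both groups, so it is a constant unitary operator between the fibres. It preserves $\cL_+$ and $\cD_+$, so it intertwines the intervals. The converse is clear.
\end{proof}

The \emph{symmetric part} $\dot A$ of $\widehat A$ is its restriction to the subspace where $\Im(\widehat Af,f)=0$. It is the largest symmetric restriction of $\widehat A$, and it satisfies \eqref{ccr}.

\begin{lemma}\label{sympart}
The symmetric part of $\widehat A_{X,Y}$ is $i\frac d{dx}$ on $\cH_{X,Y}\cap W_2^1(\bbR,\cK)$. Its deficiency numbers are
$$
m=\dim Y(\bbR)\cK,\qquad n=\dim X(\bbR)\cK .
$$
If one of them is finite, the symmetric part is densely defined.
\end{lemma}

\begin{proof}
Let $C=(\widehat A-iI)(\widehat A+iI)^{-1}$. Then
$$
\Ran(\dot A+iI)=\Ker(I-C^*C),\qquad\Ran(\dot A-iI)=\Ker(I-CC^*).
$$
We use the following facts from \cite[Chapters II and III]{SNF}. The Cayley transform of the generator $i\frac d{dx}$ of $R_s$ is the minimal unitary dilation of $C$. It therefore agrees with $C$ on $\Ker(I-C^*C)$. The semigroups $R_s|_{\cD_+}$ and $R_{-s}|_{\cL\ominus\cL_+}$ are shifts of multiplicities $\rank(I-C^*C)$ and $\rank(I-CC^*)$.

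It follows that $\dot A\subset i\frac d{dx}$. Conversely, if $f\in\cH_{X,Y}\cap W_2^1$, then $V_sf$ is differentiable and $\Im(\widehat Af,f)=\Im(if',f)=0$.

In the spectral representation of $Y$, the substitution $f(x,y)\mapsto f(x+y,y)$ identifies $\cD_+$ with $L^2(\bbR_+,Y(\bbR)\cK)$. This gives $m$, and $n$ is found in the same way.

The space $\Dom(\dot A)$ has codimension $m$ in $\Dom(\widehat A)$ and codimension $n$ in $\Dom((\widehat A)^*)$. If one of these numbers is finite, then $\Dom(\dot A)^\perp$ is finite-dimensional. It is $U_t$-invariant and $\cQ$ has no eigenvalues, so it is zero.
\end{proof}

Let $Y$ be any spectral measure on $(-\infty,\infty]$, and take $X(x)\equiv I$. We denote the resulting symmetric part by $\dot A_Y$. It is the direct integral over $Y$ of the operators $i\frac d{dx}$ on $(-\infty,y)$ with the Dirichlet condition at $y$. The value $y=\infty$ gives the Schr\"odinger representation.

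\section{Main results}\label{s:main}

\begin{theorem}\label{main}
Every symmetric solution is unitarily equivalent to
$$
(\dot A_\Sigma,B_\Sigma)\oplus(\dot A_Y,\cQ),
$$
where $\Sigma$ is an admissible distribution in a space $\cN$ and $Y$ is a spectral measure on $(-\infty,\infty]$ in a space $\cK$. Either space may be zero. Moreover:
\begin{itemize}
\item[(i)] Every pair $(\Sigma,Y)$ occurs. Two solutions are unitarily equivalent if and only if both $\Sigma$ and $Y$ are.
\item[(ii)] The deficiency indices are $m=m(\Sigma)+\dim Y(\bbR)\cK$ and $n=\dim\cN$.
\item[(iii)] The commutant of the solution is isomorphic to the direct sum of the commutants of $\Sigma$ and $Y$. Thus the irreducible solutions are the line, the half-lines $(-\infty,y)$, and the pairs $(\dot A_\Sigma,B_\Sigma)$ with irreducible $\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
The subspace $\cH_{\min}$ reduces $\dot A$ and $B$, and it is respected by all unitary equivalences. The part of the solution in $\cH_{\min}$ is described by Theorems \ref{nec}, \ref{unique} and \ref{exist}.

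In the orthogonal complement we have $n=0$. There $(-\dot A,-B)$ is a dissipative solution whose semigroup consists of isometries, so $\cD_+=0$. Theorem \ref{diss} and the reflection $x\mapsto-x$ identify this part with $(\dot A_Y,\cQ)$ and describe its equivalences. This agrees with \cite{BP,Su}.

This proves (i). Assertion (ii) follows from Theorem \ref{nec} and Lemma \ref{sympart}. For (iii), recall that a $*$-homomorphism of von Neumann algebras that is bijective on unitaries is an isomorphism.
\end{proof}

We turn to the intrinsic characterization. With any closed densely defined symmetric operator associate the kernel
$$
K(t,r)=\gamma(r-i)^*\gamma(t-i),\qquad t,r\in\bbR .
$$
Let $s(z)=\zeta(I-T^*T)\gamma(z)$ be the Liv\v{s}ic function, and let $\zeta_t=t/(t-2i)$. Then $(1-\zeta_t\overline{\zeta_r})K(t,r)=I-s(r-i)^*s(t-i)$. So condition (b) below is a condition on the Liv\v{s}ic function alone.

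\begin{theorem}\label{intrinsic}
Let $\dot A$ be a prime symmetric operator with arbitrary deficiency indices. The following are equivalent.
\begin{itemize}
\item[(a)] Hypothesis \ref{hyp} holds for some $B$.
\item[(b)] There is a strongly continuous function $\Phi$ with invertible values in $\cN$ such that $\Phi(-t)=\Phi(t)^*$ and
$$
K(t,r)=\Phi(-r)^{-1}\,\Phi(t-r)\,\Phi(t)^{-1}.
$$
\end{itemize}
If $\min(m,n)<\infty$, they are also equivalent to:
\begin{itemize}
\item[(c)] $\dot A$ is unitarily equivalent to $\dot A+tI$ for two rationally independent numbers $t$.
\end{itemize}
Two minimal operators are unitarily equivalent if and only if their kernels $K$ are.
\end{theorem}

\begin{proof}
If (a) holds, then \eqref{ugamma} gives (b) with $\Phi(t)=\int e^{-itx}\Sigma(dx)$, and (c) is trivial.

For the converses, note that the part of $\dot A$ in $\cH\ominus\cH_{\min}$ is prime and maximal symmetric. By von Neumann's theorem \cite{AG} it is a sum of copies of $i\frac d{dx}$ on $(-\infty,0)$, so it satisfies (a). We may therefore assume that $\dot A$ is minimal.

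Assume (b). Then $\Phi(0)=I$, because $K(0,0)=I$. The operators $J_t=\gamma(t-i)\Phi(t)$ map $\cN$ onto $\cN_{t-i}$, and $J_r^*J_t=\Phi(t-r)$. So $u_tJ_r\xi=J_{r+t}\xi$ defines a strongly continuous unitary group in $\cH_1$, and Lemma \ref{group} gives (a).

Assume (c). Replacing $\dot A$ by $-\dot A$ at the outset if necessary, we may suppose that $n<\infty$. Let $\cG$ be the group of pairs $(w,t)$ with $w$ unitary and $w^*\dot Aw=\dot A+tI$, where the first component carries the strong topology.

We claim that the projection $\cG\to\bbR$ is proper. Let $(w_k,t_k)\in\cG$ and $t_k\to t$. Since $w_k\cN=\cN_{t_k-i}$ and $n<\infty$, a subsequence converges on $\cN$. Since $w_kT=T_{t_k}w_k$ and $w_kT^*=T_{t_k}^*w_k$, it converges on every $T^{*j}T^l\cN$, and hence strongly. The same argument applies to $w_k^*$. So the limit is unitary and gives a point of $\cG$.

Thus $\cG$ is locally compact and its image in $\bbR$ is closed. By (c) the image is all of $\bbR$. The kernel is compact and acts faithfully on $\cN$, so it is a Lie group. A locally compact extension of a Lie group by a Lie group is a Lie group \cite{Iw}. Hence $\cG$ has a one-parameter subgroup of the form $(U_t,t)$, which is (a).

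For the last assertion, a unitary equivalence $w$ of the kernels defines a unitary map $\gamma(t-i)\xi\mapsto\gamma'(t-i)w\xi$, to which Lemma \ref{extend} applies. The converse is clear.
\end{proof}

\begin{remark}
For $m=n=\infty$ we do not know whether unitary equivalence of $\dot A$ to all of its translates implies (a).
\end{remark}

\section{The case of one finite deficiency index}\label{s:finite}

The substitutions $(\dot A,B)\mapsto(-\dot A,-B)$ and $(\widehat A,B)\mapsto(-(\widehat A)^*,-B)$ interchange $m$ and $n$. So it suffices to treat $n<\infty$. The index $m$ is arbitrary.

\begin{theorem}\label{explicit}
Let $1\le n=\dim\cN<\infty$. A distribution in $\cN$ is admissible if and only if $\Sigma(dx)=e^{-2x}G(x)\,dx$, where $G$ has the following properties for some points $a_1<\dots<a_r<a_{r+1}=\infty$ and some decomposition $\cN=\cE_1\dotplus\dots\dotplus\cE_r$:
\begin{itemize}
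\item[(G1)] $G(x)\cE_j=0$ for $x<a_j$;
\item[(G2)] $G$ is nonincreasing on each interval $(a_j,a_{j+1})$;
\item[(G3)] for all $\xi\in\cN$ and $y\in(a_j,a_{j+1})$,
$$
\min_{\eta\in\cE_j}\big(G(y)(\xi+\eta),\xi+\eta\big)\le\big(G(a_j-)\xi,\xi\big).
$$
\end{itemize}
Consequently, the minimal symmetric solutions with second index $n$ are classified by the nonnegative, locally integrable $n\times n$ matrix functions that satisfy (G1)--(G3) and have no common null vector. These functions are taken up to a.e.\ equality and constant congruence $G\mapsto C^*GC$. The first index is finite exactly when $G$ is a step function.
\end{theorem}

\begin{proof}
By Theorem \ref{exist} and Lemma \ref{fibres}, an admissible distribution is absolutely continuous. So let $\Sigma(dx)=e^{-2x}G(x)\,dx$.

Trigonometric polynomials and functions in $C_0^\infty(\bbR,\cN)$ approximate each other boundedly and pointwise, together with their derivatives. Hence $\fq$ has the same numbers of positive and negative squares on both classes. For $\psi=e^x\varphi$ with $\varphi\in C_0^\infty(\bbR,\cN)$,
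\begin{equation}\label{qG}
2\fq(\psi)=2\Re\int(G\varphi',\varphi)\,dx .
\end{equation}

\emph{Necessity.} Let $x<y$ be Lebesgue points of $G$. Take $\varphi=\chi_\varepsilon\xi$, where $\chi_\varepsilon$ is a standard mollification of the indicator of $[x,y]$. Then \eqref{qG} tends to $((G(x)-G(y))\xi,\xi)$. Functions with disjoint supports are $\fq$-orthogonal, and $\fq$ has at most $n$ negative squares. Therefore
\begin{equation}\label{count}
\sum_l\ind_+\big(G(y_l)-G(x_l)\big)\le n
\end{equation}
for all disjoint closed intervals $[x_l,y_l]$ whose endpoints are Lebesgue points. Here $\ind_+$ is the number of positive eigenvalues.

Call $a$ exceptional if every neighborhood of $a$ contains Lebesgue points $x<y$ with $G(y)\not\le G(x)$. By \eqref{count} there are at most $n$ exceptional points $a_1<\dots<a_r$. After a change on a null set, $G$ is nonincreasing on each complementary interval. Since $e^{-2x}G$ is integrable, $G$ vanishes on the leftmost interval. In particular $r\ge1$.

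Let $\cF_j$ consist of those $\xi$ for which $G\xi=0$ a.e.\ on $(-\infty,a_j)$. Then $\cF_1=\cN$ and $\cF_{r+1}=0$. Let $\cE_j$ be a complement of $\cF_{j+1}$ in $\cF_j$. Setting $G=0$ at the points $a_j$, we obtain (G1) and (G2).

The kernel of $G(y)$ shrinks as $y\downarrow a_j$, so $G(y)$ is positive definite on $\cE_j$ for $y>a_j$ close to $a_j$. Choose Lebesgue points $x_j<a_j<y_j$ close to $a_j$. Then $G(y_j)-G(x_j)$ is positive definite on $\cE_j$. Since $\sum\dim\cE_j=n$, inequality \eqref{count} shows that it is not positive definite on any larger subspace. As $G(x_j)\cE_j=0$, this means that
$$
\min_{\eta\in\cE_j}\big(G(y_j)(\xi+\eta),\xi+\eta\big)\le(G(x_j)\xi,\xi),\qquad\xi\in\cN .
$$
Letting $x_j\uparrow a_j$ and using (G2), we get (G3).

\emph{Sufficiency.} Let $G_\varepsilon$ equal $G(a_j+\varepsilon)$ on each $(a_j,a_j+\varepsilon)$, and equal $G$ elsewhere. Then $G_\varepsilon\to G$ in $L^1_{\rm loc}$, and $G_\varepsilon$ has bounded variation. Integration by parts gives
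$$
2\Re\int(G_\varepsilon\varphi',\varphi)\,dx\ \ge\ -\sum_j\Big(\big(G(a_j+\varepsilon)-G(a_j-)\big)\varphi(a_j),\varphi(a_j)\Big).
$$
The minimizer in (G3) can be chosen linear in $\xi$. Hence $G(a_j+\varepsilon)-G(a_j-)$ is nonpositive on a subspace of codimension $\dim\cE_j$. So the form on the left has at most $n$ negative squares. The same is then true of its limit \eqref{qG}, which is (A1).

By (G2), finitely many points divide $\bbR$ into intervals on which $\Ker G(x)$ is constant. On a compact subinterval $J$ of one of them, $G$ is bounded above and below by positive multiples of a fixed projection $E$. If $\psi_k\to0$ and $\psi_k'\to u$ in $L^2(\Sigma)$, then $E\psi_k\to0$ and $E\psi_k'\to Eu$ in $L^2(J)$. Thus $Eu=0$ on $J$, which proves (A2).

A congruence normalizes $\int e^{-2x}G\,dx$ to $I$, and a congruence between normalized functions is unitary. The classification now follows from Theorem \ref{main}.

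Finally, if $G$ is a step function, then \eqref{qG} has finite rank. Otherwise $G$ decreases on each of infinitely many disjoint intervals, and the test functions above produce infinitely many positive squares.
\end{proof}

The dissipative solutions admit a similar list, in terms of the times at which waves emitted at the points $a_j$ are absorbed.

\begin{theorem}\label{dissfinite}
Let $(\widehat A,B)$ be a dissipative solution, and let $\widehat A$ extend a symmetric operator whose second index is finite. Then the solution is the orthogonal sum of some $((\dot A_{Y_0})^*,\cQ)$ and a solution described by the following data:
\begin{itemize}
\item[(i)] points $a_1<\dots<a_r$ and a finite-dimensional Hilbert space $\cE=\cE_1\oplus\dots\oplus\cE_r$ with all $\cE_j\neq0$;
\item[(ii)] a positive matrix measure $\Gamma$ in $\cE$ on $(-\infty,\infty]$, of total mass $I$, such that
$$
\Gamma((-\infty,a_j))\cE_j=0,\qquad(\Gamma(\{a_j\})\xi,\xi)<\|\xi\|^2\quad\text{for }0\ne\xi\in\cE_j .
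$$
\end{itemize}
All such data occur. The points $a_j$, the measure $\Gamma$ up to block diagonal unitary equivalence, and $Y_0$ up to unitary equivalence form a complete set of invariants.

The symmetric part of $\widehat A$ has $n=\dim\cE$. Up to congruence, its function $G$ is
\begin{equation}\label{GGamma}
G(x)=\sum_{a_j\le x}P_{\cE_j}-\Gamma((-\infty,x]).
\end{equation}
\end{theorem}

\begin{proof}
Realize the solution by an operator interval. By Lemma \ref{sympart}, $\cE=X(\bbR)\cK$ is finite-dimensional. Let $a_j$ be the finite atoms of $X$, and put $\cE_j=X(\{a_j\})\cK$ and $\Gamma=P_\cE Y(\cdot)|_\cE$.

The span of the spaces $Y(\delta)\cE$, over Borel sets $\delta$, reduces both $X$ and $Y$. On its complement $X(x)\equiv I$, which gives the first summand. On the span itself, $Y$ is the minimal Naimark dilation of $\Gamma$. So $(X,Y)$ and the data determine each other there.

The inequality $Y(x)\le X(x)$ says that $Y(x)\cE_j=0$ for $x<a_j$. This is the first condition in (ii). Next, a vector $v$ is orthogonal to all $\Pi(x)\cK$ exactly when the vector measures $X(\cdot)v$ and $Y(\cdot)v$ coincide. This happens exactly when $v=\sum v_j$ with $v_j\in\cE_j$ and $Y(\{a_j\})v_j=v_j$. So the spanning condition is the second condition in (ii). Theorem \ref{diss} now gives the classification.

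For $\xi\in\cE$ put $g_\xi(x)=e^{-x}\Pi(x)\xi$. If $f\in\Dom(\dot A)$, then $f,f'\in\cH_{X,Y}$, and $(f(x),\xi)=0$ for $x<a_1$. Therefore
$$
(\dot Af,g_\xi)=i\int e^{-x}(f'(x),\xi)\,dx=i(f,g_\xi),
$$
so $g_\xi\in\cN$. The map $\xi\mapsto g_\xi$ is injective by the spanning condition, and it is onto because $n=\dim\cE$. Since $\|g_\xi(x)\|^2=e^{-2x}(\Pi(x)\xi,\xi)$, we obtain \eqref{GGamma}.
\end{proof}

\begin{remark}
For $n=1$, the irreducible dissipative solutions are classified by a point $a$ and a probability measure $\Gamma\ne\delta_a$ on $[a,\infty]$. The list in \cite[Section 13]{MT} is the case
$$
\Gamma=k^2\delta_{a+\ell}+(1-k^2)\delta_\infty .
$$
Here $\ell=0$ and $0<k<1$ in their Case I, $\ell>0$ and $k=1$ in Case II, and $\ell>0$ and $0<k<1$ in Case III. Their reducible solutions are the sums of $\Gamma=\delta_\infty$ and one left half-line.
\end{remark}

\begin{remark}\label{singular}
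The function \eqref{GGamma} is always bounded, while Theorem \ref{explicit} allows unbounded functions such as $G(x)=x^{-1/2}$, $x>0$. Here is a concrete realization for $n=1$.

Let $\nu$ be the measure on $(a,\infty]$ with $\nu((x,\infty])=G(x)$ for a.e.\ $x>a$. Let $Y$ be the spectral measure of multiplication by $y$ in $L^2(\nu)$. The operator $\dot A_Y$ acts on functions $f(x,y)$ that vanish for $x\ge y$. Restrict it by the condition
\begin{equation}\label{vertex}
\int f(a,y)\,\nu(dy)=0 .
\end{equation}
This functional is continuous in the graph norm, because $|f(a,y)|\le(y-a)^{1/2}\|\partial_xf(\cdot,y)\|$ and $\int\min(y-a,1)\,\nu(dy)=\int_a^{a+1}G<\infty$. So the restriction is a symmetric solution with $n=1$. Its deficiency vector is $e^{-x}\chi_{\{a<x<y\}}$, and hence its function $G$ is the given one.

If $G$ is unbounded, then $\nu$ is infinite, and \eqref{vertex} is not continuous in the boundary value $f(a,\cdot)\in L^2(\nu)$. Such a vertex has no counterpart on a finite graph.
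\end{remark}

\section{The case of two infinite deficiency indices}\label{s:wild}

\begin{theorem}\label{wild}
{\rm(i)} If $\min(m,n)<\infty$, then every symmetric or dissipative solution with these indices is the sum of finitely many irreducible solutions and a direct integral of lines and half-lines. In particular, it is of type I.

{\rm(ii)} To every operator $Z$ with $\|Z\|<1$ in an infinite-dimensional Hilbert space one can assign a symmetric solution, and also a dissipative solution with densely defined symmetric part, both with indices $(\infty,\infty)$. Two solutions of the same kind are unitarily equivalent exactly when the operators $Z$ are. The commutant of each solution is isomorphic to $\{Z,Z^*\}'$. In particular, there are factor solutions of types II and III.
\end{theorem}

\begin{proof}
(i) The commutants of $\Sigma$ and of $\Gamma$ are finite-dimensional. So the claim follows from Theorems \ref{main} and \ref{dissfinite}.

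(ii) Define
$$
G=I\ \text{on }(0,1),\qquad G=\tfrac14(3I+\Re Z)\ \text{on }(1,2),\qquad G=\tfrac14(I+\Im Z)\ \text{on }(2,3),
$$
and $G=0$ elsewhere. Put $C=(\int e^{-2x}G\,dx)^{-1/2}$ and $\Sigma(dx)=e^{-2x}CG(x)C\,dx$. With $\varphi=e^{-x}C\psi$,
$$
2\fq(\psi)=-\|\varphi(0)\|^2+\sum_{k=1}^3\Big(\big(G(k-)-G(k+)\big)\varphi(k),\varphi(k)\Big).
$$
The three jumps are positive definite. Hence $\fq(\psi-\psi(0))\ge0$, and (A1) follows from \eqref{maxq}. We also see that $m(\Sigma)=\infty$. Condition (A2) holds because $G$ is constant and invertible on each of the three intervals.

A unitary operator that intertwines two such distributions intertwines the operators $C^2$, as one sees on $(0,1)$. It therefore intertwines the functions $G$, and hence the operators $Z$ and their adjoints. The converse is clear, and Theorem \ref{main} applies.

For the dissipative solution, let $X$ and $Y$ be the spectral measures of $\Re Z$ and $\Im Z+3I$, and apply Theorem \ref{diss} and Lemma \ref{sympart}. The domain of the symmetric part contains the functions $\varphi(x)X(a)v$ with $\varphi\in C_0^\infty(a,2)$, and the functions $\varphi(x)(I-Y(b))v$ with $\varphi\in C_0^\infty(1,b)$. These span a dense subspace.

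The last assertion holds because there are singly generated factors of types II and III.
\end{proof}

Sundar \cite{Su} found similar behavior for semigroups of isometries with two degrees of freedom. Theorem \ref{wild} shows that with one degree of freedom it occurs exactly when both deficiency indices are infinite. In that case the invariants of Theorems \ref{diss} and \ref{main} remain complete, but an explicit list of solutions would amount to a unitary classification of all bounded operators.

\end{document}
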